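\documentclass{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Relative entropy in the stable central limit theorem]
{Relative Entropy is not Monotone in the Stable Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the classical central limit theorem, the relative entropy of the normalised
sums with respect to their limit decreases at every step. We show that this
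property characterises the Gaussian laws among the absolutely continuous
infinitely divisible laws on $\R^d$. In particular it fails for stable limits
of every index $\alpha<2$. For each stable law on the line with two heavy tails
we construct a self-decomposable law whose normalised sums converge to it in
relative entropy faster than any power of $n$, although the relative entropy
increases on a set of upper density one and its consecutive values display
every finite ordering infinitely often.
\end{abstract}

\maketitle

\section{Introduction}

Consider the standardised sums of independent, identically distributed random
variables with finite variance. Barron \cite{Ba} proved that their relative
entropy with respect to the Gaussian law tends to zero as soon as it is finite.
Artstein, Ball, Barthe and Naor \cite{ABBN}, solving a problem that goes back
to Shannon, proved that it decreases with the number of summands. Other proofs
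and extensions can be found in \cite{Co, MB, MG, TV}. Their theorem is often
read as a second law of thermodynamics for sums of random variables. It has
counterparts for the free central limit theorem \cite{Sh} and for the
convergence of thinned sums to the Poisson law \cite{Yu}.

The other limits of normalised sums are the stable laws of index $\alpha<2$,
and the problem of extending the entropic theory to them is discussed by
Johnson in \cite{Jo1, Jo2}. The analogue of Barron's theorem was obtained by
Bobkov, Chistyakov and G\"otze \cite{BCG1}. The closest results on
monotonicity are those of Toscani \cite{To1, To2}. For symmetric limits with
$1<\alpha<2$ he introduced a relative fractional Fisher information, showed
that it decreases along the normalised sums, and used it to bound the relative
entropy. To our knowledge it has remained undecided whether the relative
entropy itself decreases, either from the start or from some point on.

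In this paper we answer both questions in the negative. Write $D_n$ for the
relative entropy of the sum of $n$ terms. We first show that every absolutely
continuous infinitely divisible law on $\R^d$ which is not Gaussian attracts
laws for which $D_n$ increases over an arbitrarily long initial range, almost
as fast as $nD_1$ (Theorem \ref{thm:ID}). Thus within this class the theorem of
\cite{ABBN} characterises the Gaussian laws.

We then turn to a stable limit on the line with two heavy tails, where we find
that not even eventual monotonicity survives (Theorem \ref{thm:stable}). We
construct a single law for which every finite ordering occurs infinitely often
among consecutive values of $D_n$, the inequality $D_{n+1}>D_n$ holds on a set
of upper density one, and $\limsup_n D_{kn}/D_n=k$ for all $k$. The last value
is the largest that subadditivity allows. The law is self-decomposable, hence
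unimodal, and it is symmetric if the limit is. The ratio of the density of the
normalised sum to the stable density stays as close to $1$ as we please, and it
converges to $1$ uniformly, faster than any power of $n$. In the appendix we
show that optimising the normalising constants does not restore monotonicity.

The source of the difference between the two cases can be seen by linearising.
To first order, a small perturbation of the limit law enters the sum of $n$
terms $n$ times, and is damped by a conditional expectation operator. On
centred functions this operator has norm at most $n^{-1/2}$, by the maximal
correlation inequality of Dembo, Kagan and Shepp \cite{DKS}, whose relevance to
monotonicity was shown by Courtade \cite{Co}. For a Gaussian limit the operator
is the second quantisation of multiplication by $n^{-1/2}$. Convergence forces
the perturbation to be orthogonal to the first two Wiener chaoses, and on the
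remaining ones the norm is $n^{-3/2}$, which beats the factor $n$. For a stable
limit the norm $n^{-1/2}$ is almost attained by perturbations of a single large
jump, and these are compatible with convergence. We perturb the L\'evy measure
by an oscillating wave packet placed far out in the tail. Then $D_n/n$ is very
nearly a Laplace transform which we can choose, and scaling allows us to repeat
the construction at infinitely many times.

\vspace{5pt}

{\it Notation}. We put $\Phi(u)=u\log u-u+1$, so that
$0\le\Phi(u)\le(u-1)^2$ for $u\ge0$. The relative entropy of two probability
measures is $H(\nu|\mu)=\int\Phi(d\nu/d\mu)\,d\mu$ if $\nu\ll\mu$, and is
$\infty$ otherwise. The $n$-th convolution power of $\mu$ is $\mu^{*n}$, and
$\wh\mu(\xi)=\int e^{i\xi x}\mu(dx)$. The letter $C$ denotes finite constants
which may change from line to line.

\section{Entropic attraction of convolution powers}\label{sec:general}

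Let $\mu$ be a probability measure on $\R^d$ with a density $p$.

\begin{definition}\label{def:main}
For a probability measure $\nu$ on $\R^d$ put
$$D_n(\nu):=H(\nu^{*n}|\mu^{*n}),\quad n\ge1.$$
We say that $\nu$ is {\em attracted} to $\mu$ if $D_1(\nu)<\infty$ and
$D_n(\nu)\to0$. We say that $\mu$ has the {\em monotonicity property} if
$(D_n(\nu))_{n\ge1}$ is non-increasing for every $\nu$ attracted to $\mu$.
\end{definition}

Relative entropy is jointly convex, is additive on products, and does not
increase under measurable maps. Hence
$H(\nu*\nu'|\mu*\mu')\le H(\nu|\mu)+H(\nu'|\mu')$, and in particular
\begin{equation}\label{eq:subadd}
 D_{kn}(\nu)\le kD_n(\nu),\quad k,n\ge1.
\end{equation}
Also, if $\mu(B)>0$, then Jensen's inequality gives
\begin{equation}\label{eq:test}
 H(\nu|\mu)\ge\mu(B)\,\Phi\Big(\frac{\nu(B)}{\mu(B)}\Big)
 \ge\nu(B)\log\frac{\nu(B)}{e\mu(B)}.
\end{equation}

\begin{example}[Stable laws]\label{ex:stable}
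If $\mu$ is stable of index $\alpha\in(0,2]$, then $\mu^{*n}$ is the image of
$\mu$ under a map $x\mapsto n^{1/\alpha}x+b_n$. If $X_1,X_2,\dots$ are
independent with law $\nu$, then $D_n(\nu)$ is therefore the relative entropy,
with respect to $\mu$, of the law of
$$n^{-1/\alpha}(X_1+\dots+X_n-b_n).$$
\end{example}

\begin{example}[Gaussian laws]\label{ex:Gauss}
Let $\mu$ be Gaussian and let $\nu$ be attracted to $\mu$. Since
$D_1(\nu)<\infty$, the law $\nu$ has finite second moments. By Pinsker's
inequality and the central limit theorem it has the same mean and covariance
as $\mu$. Hence $D_n(\nu)$ is the differential entropy of $\mu$ minus that of
the normalised sum. The latter is non-decreasing by \cite{ABBN} (see \cite{MG}
for $d>1$). So $\mu$ has the monotonicity property.
\end{example}

We need a supply of laws that are attracted to a general $\mu$. Put
$$K_R:=\{x\in\R^d:\ |x|\le R,\ p(x)\le R\}.$$
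Let $\calB$ be the space of bounded real Borel functions that vanish outside
some $K_R$. It is dense in $L^2(\mu)$. Let $\calA$ be the subspace of those
$f\in\calB$ for which $\int qf\,d\mu=0$ for all polynomials $q$ of degree at
most two.

\begin{proposition}\label{prop:attract}
If $f\in\calA$ and $f\ge-1$, then $\nu=(1+f)\mu$ is attracted to $\mu$.
\end{proposition}

\begin{proof}
Choose $R$ such that $f$ vanishes outside $K_R$ and $\theta:=\mu(K_R)>0$. Put
$\mu_0=\mu(\cdot\,|K_R)$ and $\nu_0=(1+f)\mu_0$. As
$\nu-\theta\nu_0=\mu-\theta\mu_0$, the binomial theorem and convexity give
$$D_n(\nu)\le\sum_{k=1}^n\binom nk\theta^k(1-\theta)^{n-k}
 H(\nu_0^{*k}|\mu_0^{*k}).$$
The entropies on the right are finite, so it suffices to show that they tend to
zero.

The laws $\mu_0$ and $\nu_0$ have bounded densities, bounded supports, and the
same mean and covariance. After an affine change of variables these are $0$ and
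the identity. Let $u_n$ and $v_n$ be the densities of
$n^{-1/2}(X_1+\dots+X_n)$ for summands with law $\mu_0$ and $\nu_0$
respectively. By the local limit theorem \cite[Theorem 19.1]{BR}, both converge
uniformly to the standard Gaussian density.

We claim that for some $c>0$,
\begin{equation}\label{eq:lower}
 u_n(x)\ge e^{-C|x|^2},\quad 1\le|x|\le c\sqrt n.
\end{equation}
This follows by the usual chaining argument. By the local limit theorem there
are $m_0$ and $c_1>0$ such that for $m\ge m_0$ the density of $\mu_0^{*m}$ is
at least $c_1m^{-d/2}$ on the ball of radius $4\sqrt m$ about $0$. Put
$k=\lceil|x|^2\rceil$ and $m=\lfloor n/k\rfloor$. If $c$ is small, then
$m\ge m_0$. Divide the $n$ summands into $k$ blocks of length $m$ or $m+1$.
Consecutive points $y_i=i\sqrt n\,x/k$ are at distance at most
$\sqrt{n/k}\le2\sqrt m$. For $0<i<k$, restrict the sum of the first $i$ blocks
to the ball of radius $\sqrt m$ about $y_i$. With $\omega_d$ the volume of the
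unit ball, this gives
$$u_n(x)\ge n^{d/2}\big(c_1(2m)^{-d/2}\big)^k\big(\omega_dm^{d/2}\big)^{k-1}
 \ge e^{-Ck},$$
which proves the claim.

Now fix $M\ge1$ and split $\int v_n\log(v_n/u_n)\,dx$ into three parts. The
integral over $\{|x|\le M\}$ tends to zero. The functions $v_n$ and their
fourth moments are bounded uniformly in $n$, so by \eqref{eq:lower} the
integral over $\{M<|x|\le c\sqrt n\}$ is at most
$C\int_{|x|>M}|x|^2v_n\,dx\le C/M^2$. Finally $v_n\le\|1+f\|_\infty^n u_n$, so
the remaining integral is at most $Cn\int_{|x|>c\sqrt n}v_n\,dx\le C/n$. Let
$n\to\infty$ and then $M\to\infty$.
\end{proof}

The behaviour of small perturbations is governed by the operators
$$P_ng(x):=\int g(x+y)\,\mu^{*(n-1)}(dy).$$
By Jensen's inequality, $P_n$ is a contraction from $L^2(\mu^{*n})$ to
$L^2(\mu)$ (this is the case $T=I$ of \cite[Proposition 2.2]{AvN}). We write
$\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$.

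\begin{lemma}\label{lem:linear}
Let $f\in\calA$ be non-zero in $L^2(\mu)$ and put $\nu_\e=(1+\e f)\mu$. If
$\mu^{*n}(B)>0$, then
$$\liminf_{\e\downarrow0}\frac{D_n(\nu_\e)}{D_1(\nu_\e)}
 \ge\frac{n^2\langle f,P_n\one_B\rangle^2}{\mu^{*n}(B)\,\langle f,f\rangle}.$$
\end{lemma}

\begin{proof}
Since $\Phi(1+h)\sim h^2/2$ as $h\to0$, we have
$D_1(\nu_\e)\sim\e^2\langle f,f\rangle/2$. Expanding the convolution power gives
$\nu_\e^{*n}(B)=\mu^{*n}(B)+n\e\langle f,P_n\one_B\rangle+O(\e^2)$. Now use the
first inequality in \eqref{eq:test}.
\end{proof}

\section{Failure of monotonicity: the infinitely divisible case}\label{sec:ID}

We continue to assume that $\mu$ has a density, and we put
$$G(r):=\mu(\{|x|\ge r\}),\qquad I(r):=-\log G(r).$$
If $\mu$ is infinitely divisible and not Gaussian, then $I(r)=O(r\log r)$ as
$r\to\infty$ \cite[Theorem 26.1]{Sa}. All that we shall use is the weaker
property
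\begin{equation}\label{eq:tail}
 \liminf_{r\to\infty}r^{-\gamma}I(r)=0\quad\hbox{for all }\gamma>1.
\end{equation}
It implies that $I$ is finite and continuous.

Fix $N\ge2$ and $\delta\in(0,1)$. Our aim is to find a law $\nu$, attracted to
$\mu$, with
\begin{equation}\label{eq:goal}
 0<D_1(\nu)<\delta,\qquad D_n(\nu)\ge(1-\delta)nD_1(\nu)\quad(1\le n\le N).
\end{equation}
There are two cases. In both of them $X_1,X_2,\dots$ are independent with law
$\mu$, and $S_n=X_1+\dots+X_n$.

\begin{lemma}\label{lem:heavy}
If some moment of $\mu$ is infinite, then there is a law $\nu$ which is
attracted to $\mu$ and satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
There is $q>0$ such that $s^qG(s)$ is unbounded. Let $r_j$ maximise this
function on $[0,j]$. Then $r_j\to\infty$, and
$G(\theta r_j)\le\theta^{-q}G(r_j)$ for $0<\theta\le1$. Choose
$\eta\in(0,\frac12)$ with $(1-2\eta)^q>1-\delta$, and put
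$$A_j=\{|x|\ge r_j\},\qquad B_j=\{|x|\ge(1-\eta)r_j\}.$$
Let $n\le N$. If $S_n\in B_j$, then either one summand has norm at least
$(1-2\eta)r_j$, or two summands have norm at least $\eta r_j/N$. Therefore
$$\mu^{*n}(B_j)\le\big(n(1-2\eta)^{-q}+o(1)\big)\mu(A_j).$$
Moreover $P_n\one_{B_j}\to1$ uniformly on $A_j$. The unit vectors
$u_j=\mu(A_j)^{-1/2}\one_{A_j}$ of $L^2(\mu)$ thus satisfy
\begin{equation}\label{eq:onejump}
 \liminf_{j\to\infty}\frac{n^2\langle u_j,P_n\one_{B_j}\rangle^2}{\mu^{*n}(B_j)}
 >(1-\delta)n.
\end{equation}

As $\calA$ has finite codimension in the dense subspace $\calB$, its orthogonal
complement in $L^2(\mu)$ is finite dimensional. Since $u_j\to0$ weakly, it
follows that there are $f_j\in\calA$ with $\|f_j-u_j\|_{L^2(\mu)}\to0$. Because
$P_n$ is a contraction, \eqref{eq:onejump} remains true with $f_j$ in place of
$u_j$. By Proposition \ref{prop:attract} and Lemma \ref{lem:linear} we may take
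$\nu=(1+\e f_j)\mu$, choosing first $j$ large and then $\e$ small.
\end{proof}

When the tails are lighter we leave the linear regime, and add a distant mass
which is small, but much larger than the mass that $\mu$ has there.

\begin{lemma}\label{lem:light}
If all moments of $\mu$ are finite and \eqref{eq:tail} holds, then there is a
law $\nu$ which is attracted to $\mu$ and satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Choose $\gamma>1$ and $\eta\in(0,\frac12)$, with $1/\eta$ an integer, such that
$$\lambda:=N^{1-\gamma}(1-2\eta)^\gamma>1-\delta+\eta.$$
Fix $s_0$ with $I(s_0)>0$. For $j>s_0$ let $r_j$ minimise $s^{-\gamma}I(s)$ on
$[s_0,j]$, and put $I_j=I(r_j)$. By \eqref{eq:tail} we have $r_j\to\infty$,
hence $I_j\to\infty$, and $I(\theta r_j)\ge\theta^\gamma I_j$ for
$s_0/r_j\le\theta\le1$.

Let $B_j=\{|x|\ge(1-\eta)r_j\}$ and $n\le N$. Let $\theta_i$ be the number
$\min\{|X_i|/r_j,1\}$ rounded down to a multiple of $\eta/N$. If $S_n\in B_j$,
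then $\sum_{i\le n}\theta_i\ge1-2\eta$, and so
$\sum_{i\le n}\theta_i^\gamma\ge\lambda$. For large $j$, any given value of
$(\theta_1,\dots,\theta_n)$ has probability at most
$\exp(-I_j\sum_i\theta_i^\gamma)$. The number of possible values does not
depend on $j$, and we conclude that
\begin{equation}\label{eq:LD}
 \mu^{*n}(B_j)\le Ce^{-\lambda I_j}.
\end{equation}

Let $A_j=\{|x|\ge r_j\}\cap K_{R_j}$, with $R_j$ so large that
$\mu(A_j)\ge\frac12e^{-I_j}$. For every $q>1$, H\"older's inequality gives
$$M_j:=\frac1{\mu(A_j)}\int_{A_j}(1+|x|^2)\,d\mu\le C_q\,e^{I_j/q}.$$
Fix $R$ with $\mu(K_R)>0$. The monomials of degree at most two are linearly
independent in $L^2(K_R,\mu)$. Hence there is a function $w_j$, equal to a
polynomial of degree at most two on $K_R$ and to zero elsewhere, such that
$$f_j:=\mu(A_j)^{-1}\one_{A_j}-w_j\in\calA,\qquad \|w_j\|_\infty\le CM_j.$$
Put $\e_j=e^{-\eta I_j}$ and $\nu_j=(1+\e_jf_j)\mu$. Then $\e_jM_j^2\to0$. So
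for large $j$ the measure $\nu_j$ is a probability measure different from
$\mu$, and it is attracted to $\mu$ by Proposition \ref{prop:attract}. Also
$\nu_j\to\mu$ in total variation.

For large $j$ the sets $A_j$ and $K_R$ are disjoint. Using
$\Phi(u)\le(u-1)^2$ on $K_R$, $\Phi(u)\le u\log u$ on $A_j$, and
$\mu(A_j)=o(\e_j)$, we obtain
$$D_1(\nu_j)\le C\e_j^2M_j^2+(\mu(A_j)+\e_j)\log(1+2e^{I_j})
 =(1+o(1))\e_jI_j,$$
which tends to zero. On the other hand, a sum of $n\le N$ vectors lies in $B_j$
if one of them lies in $A_j$ and the others have norm less than $\eta r_j/N$.
Therefore $\nu_j^{*n}(B_j)\ge(1-o(1))n\e_j$, and \eqref{eq:test} and
\eqref{eq:LD} give
$$D_n(\nu_j)\ge(\lambda-\eta-o(1))\,n\e_jI_j.$$
Thus $\nu_j$ satisfies \eqref{eq:goal} for large $j$.
\end{proof}

If $\delta<1/N$, then \eqref{eq:goal} and \eqref{eq:subadd} imply that
$D_{n+1}(\nu)>nD_1(\nu)\ge D_n(\nu)$ for $n<N$. Together with Example
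\ref{ex:Gauss}, the two lemmas therefore yield our first main result.

\begin{theorem}\label{thm:ID}
An absolutely continuous infinitely divisible law $\mu$ on $\R^d$ has the
monotonicity property if and only if it is Gaussian. If it is not Gaussian,
then for all $N\ge2$ and $0<\delta<1/N$ there is a law $\nu$, attracted to
$\mu$ and with $d\nu/d\mu$ bounded, such that $0<D_1(\nu)<\delta$ and
$$(1-\delta)nD_1(\nu)\le D_n(\nu)\le nD_1(\nu),\quad 1\le n\le N.$$
In particular, $D_1(\nu)<D_2(\nu)<\dots<D_N(\nu)$.
\end{theorem}

\section{Failure of eventual monotonicity: the stable case}\label{sec:stable}

Theorem \ref{thm:ID} leaves room for monotonicity from some point on. We now
rule this out for a stable law $\mu$ on $\R$ of index $0<\alpha<2$ which is
{\em non-extremal}. This means that its L\'evy density is
$$\ell(x)=c_\pm|x|^{-1-\alpha}\quad(\pm x>0),\qquad\hbox{with } c_+,c_->0.$$

We recall some standard facts; see \cite[Section 14]{Sa} and
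\cite[Chapter 2]{Zo}. For $t>0$ the law $\mu^{*t}$ has a continuous positive
density $p_t$, and $\wh{p_t}=e^{t\Psi}$, where $\Psi$ is smooth on
$\R\setminus\{0\}$ and ${\rm Re}\,\Psi(\xi)=-c|\xi|^\alpha$ with $c>0$. We have
\begin{equation}\label{eq:scaling}
 p_t(x)=t^{-1/\alpha}p_1\big(t^{-1/\alpha}(x-b_t)\big),
\end{equation}
where $b_t$ is a constant multiple of $t-t^{1/\alpha}$, or of $t\log t$ if
$\alpha=1$. For some $\kappa\in(0,\frac12]$,
\begin{equation}\label{eq:asympt}
 p_t(x)=t\ell(x)\big(1+O(|x|^{-\kappa})\big)\quad\hbox{as }|x|\to\infty,
\end{equation}
uniformly for $t$ in compact subsets of $(0,\infty)$. In particular
$1/p_1(x)\le C(1+|x|)^{1+\alpha}$, and by \eqref{eq:scaling},
\begin{equation}\label{eq:ptlower}
 \frac t{p_t(x)}\le C\big(t^{1/\alpha}+|x-b_t|\big)^{1+\alpha}
 \le C(1+t)^C(1+|x|)^3,\quad t>0,\ x\in\R.
\end{equation}

We shall replace $\ell$ by $\ell+\sigma$, where $\sigma\in L^1(\R)$ is real.
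The effect of this at time $t$ is measured by
$$a(\sigma,t):=t\,\Big\|\frac{\sigma*p_t}{p_t}\Big\|_\infty,\qquad
 Q(\sigma,t):=t^2\int_\R\frac{(\sigma*p_t)^2}{p_t}\,dx.$$
For $m>0$ put $\sigma^{(m)}(x)=m^{-1-1/\alpha}\sigma(m^{-1/\alpha}x)$. The same
operation leaves $\ell$ unchanged. By \eqref{eq:scaling}, the measures with
densities $p_{mt}$ and $m\sigma^{(m)}*p_{mt}$ are the images of those with
densities $p_t$ and $\sigma*p_t$ under one and the same affine map. Hence
\begin{equation}\label{eq:invariance}
 a(\sigma^{(m)},mt)=a(\sigma,t),\qquad Q(\sigma^{(m)},mt)=Q(\sigma,t).
\end{equation}

\begin{lemma}\label{lem:exp}
Suppose that $\int\sigma\,dx=0$, that $|\sigma|\le\ell$, and that
$a(\sigma,t)\le1/(2e)$ for all $t>0$. Then $\wh\mu\,e^{\wh\sigma}$ is the
characteristic function of an infinitely divisible law $\nu$ with L\'evy
density $\ell+\sigma$. We have $\nu^{*n}=(1+h_n)\mu^{*n}$, where
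$$\|h_n\|_\infty\le\sum_{l\ge1}\big(e\,a(\sigma,n/l)\big)^l,\qquad
 \Big\|h_n-\frac{n\,\sigma*p_n}{p_n}\Big\|_\infty
 \le\sum_{l\ge2}\big(e\,a(\sigma,n/l)\big)^l.$$
\end{lemma}

\begin{proof}
As $\wh\sigma(\xi)=\int(e^{i\xi x}-1)\sigma(x)\,dx$, the first assertion
follows from the L\'evy--Khintchine formula. Expanding the exponential shows
that $\nu^{*n}$ has the density $\sum_{l\ge0}(n^l/l!)\,\sigma^{*l}*p_n$. For
$l\ge1$ we share the time $n$ equally among the $l$ factors:
$$|\sigma^{*l}*p_n|=|(\sigma*p_{n/l})^{*l}|
 \le\Big(\frac ln\,a(\sigma,n/l)\Big)^lp_n.$$
It remains to note that $l^l/l!\le e^l$.
\end{proof}

Let $\calD$ be the space of functions $\psi$ whose Fourier transform is a real
even element of $C_c^\infty(\R\setminus\{0\})$. These are real even Schwartz
functions with integral zero. We call a family in $\calD$ {\em bounded} if the
Fourier transforms are supported in a common compact subset of
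$\R\setminus\{0\}$ and their derivatives of each order are uniformly bounded.
Bounded families in $C_c^\infty(0,\infty)$ are defined likewise. By
Plancherel's theorem and the substitution $s=2c\xi^\alpha$,
\begin{equation}\label{eq:L}
 L_\psi(t):=t\,\|\psi*p_t\|_{L^2(\R)}^2=t\int_0^\infty e^{-st}\chi(s)^2\,ds,
\end{equation}
where $\chi(s)$ is $\wh\psi((s/2c)^{1/\alpha})$ multiplied by a fixed smooth
positive function. The correspondence $\psi\leftrightarrow\chi$ is a bijection
between $\calD$ and the real space $C_c^\infty(0,\infty)$, and it preserves
bounded families.

Our wave packets are the functions
$$W_R\psi(x):=\psi(x-R)+\psi(x+R),\quad R\ge1.$$

\begin{lemma}\label{lem:packet}
Let a bounded family in $\calD$ and a number $T\ge1$ be given, and put
$c_0=1/c_++1/c_-$. There are $C,c'>0$ such that for all $\psi$ in the family
and all $R\ge1$, the function $\sigma=W_R\psi$ has the following properties:
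\begin{enumerate}
\item $\|\sigma\|_1\le C$ and $|\sigma(x)|+|x\sigma'(x)|\le CR^4\ell(x)$ for
 $x\ne0$;
\item $a(\sigma,t)\le CR^3e^{-c't}$ for $t>0$;
\item $\big|c_0^{-1}R^{-1-\alpha}Q(\sigma,t)-L_\psi(t)\big|\le CR^{-\kappa}$
 for $1\le t\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_t=\psi*p_t$ and $u_0=\psi$. On the common support of the functions
$\wh\psi$, the function $\Psi$ is smooth and its real part is bounded above by
a negative constant. Integrating by parts in the Fourier inversion formula, we
find $c''>0$ such that for every $q$,
\begin{equation}\label{eq:Schwartz}
 |u_t(x)|+|u_t'(x)|\le C_qe^{-c''t}(1+|x|)^{-q},\quad t\ge0.
\end{equation}
Since $1+|x|\le2R(1+|x\mp R|)$, assertion (1) follows from the case $t=0$, and
(2) follows from \eqref{eq:Schwartz} and \eqref{eq:ptlower}.

In (3) we may assume that $R$ is large, because
$Q(\sigma,t)\le a(\sigma,t)^2$. By \eqref{eq:Schwartz} and \eqref{eq:ptlower},
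$$Q(\sigma,t)=t^2\sum_{\pm}\int_{|y|\le\sqrt R}
 \frac{u_t(y)^2}{p_t(y\pm R)}\,dy+O(1).$$
For $|y|\le\sqrt R$, \eqref{eq:asympt} gives
$p_t(y\pm R)=tc_\pm R^{-1-\alpha}(1+O(R^{-\kappa}))$. Since
$\int_{|y|>\sqrt R}u_t^2\,dy=O(1/R)$, the result follows.
\end{proof}

The next proposition, a gliding hump construction, shows that the entropies of
a single law can follow any sequence of the profiles \eqref{eq:L}. The accuracy
is good enough to distinguish consecutive values of $n$.

\begin{proposition}\label{prop:hump}
Let $0<\delta\le\frac12$. For each $j\ge1$ let $(\psi_{j,m})_{m\ge1}$ be a
bounded family in $\calD$, and let $q_j$ and $n_j$ be positive integers. Then
there are integers $m_j\ge n_j$ increasing to infinity, numbers $A_j>0$, and a
self-decomposable law $\nu$, symmetric if $\mu$ is, with the following
properties. The functions $h_n=d\nu^{*n}/d\mu^{*n}-1$ satisfy
\begin{equation}\label{eq:ratio}
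 \sup_{n\ge1}\|h_n\|_\infty\le\delta,\qquad
 \|h_n\|_\infty=O(n^{-q})\ \hbox{ for every }q,
\end{equation}
and for all $j\ge1$,
\begin{equation}\label{eq:profile}
 \Big|\frac{D_n(\nu)}{A_j}-L_{\psi_{j,m_j}}\Big(\frac n{m_j}\Big)\Big|
 \le m_j^{-q_j},\quad m_j\le n\le jm_j.
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge1$ and $m\ge2$ put
$$R_{j,m}=m^{(q_j+1)/\kappa},\qquad \e(m)=\exp(-m^{1/3}),\qquad
 \sigma_{j,m}=\e(m)\,(W_{R_{j,m}}\psi_{j,m})^{(m)},$$
and
$$\Lambda_{j,m}=\|\sigma_{j,m}\|_1
 +\sup_{x\ne0}\frac{|\sigma_{j,m}(x)|+|x\sigma_{j,m}'(x)|}{\ell(x)}
 +\sup_{t>0}\,(1+t)^ja(\sigma_{j,m},t).$$
By Lemma \ref{lem:packet} and \eqref{eq:invariance} there are $C_j,c_j>0$,
independent of $m$, such that
\begin{equation}\label{eq:block}
 a(\sigma_{j,m},t)\le m^{C_j}\e(m)e^{-c_jt/m},\qquad
 \Lambda_{j,m}\le m^{C_j}\e(m).
\end{equation}

Put $\delta_0=\min\{\delta,\alpha\}/(2e)$ and $\e_0=1$. We choose
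$m_1<m_2<\dots$ inductively, writing $\e_j=\e(m_j)$,
$\sigma_j=\sigma_{j,m_j}$ and $\eta_j=m_j^{C_j}\e_j$. We take $m_j\ge n_j$ so
large that
\begin{equation}\label{eq:choice}
 \eta_j\le2^{-j}\delta_0\e_{j-1}^2,\qquad 2^{-\sqrt{m_j}}\le\e_j^2,\qquad
 \sup_{t\ge\sqrt{m_j}}\ \sum_{i<j}a(\sigma_i,t)\le\e_j^2.
\end{equation}
This is possible by \eqref{eq:block}, since $\e(m)$ decays faster than any
power of $m$, while $m^{1/3}=o(\sqrt m)$. One more lower bound on $m_j$,
depending only on $j$ and the given data, is imposed at the end of the proof.

Let $\sigma=\sum_j\sigma_j$. This function is even and integrable, has integral
zero, and is $C^1$ away from the origin. It satisfies
$$|\sigma(x)|+|x\sigma'(x)|\le\delta_0\ell(x),\qquad a(\sigma,t)\le\delta_0.$$
Let $\nu$ be the law given by Lemma \ref{lem:exp}. It is symmetric if $\mu$ is.
For $x\ne0$,
$$x\frac d{dx}\big(|x|(\ell+\sigma)\big)
 =|x|\,(-\alpha\ell+\sigma+x\sigma')\le0,$$
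so $\nu$ is self-decomposable \cite[Corollary 15.11]{Sa}. For every $q$ we have
$a(\sigma,t)=O((1+t)^{-q})$, by the first estimate in \eqref{eq:block} for
$j<q$ and the second for $j\ge q$. Since $e\,a(\sigma,t)\le\frac12$, Lemma
\ref{lem:exp} gives
$$\|h_n\|_\infty\le\sum_{l\ge1}2^{1-l}e\,a(\sigma,n/l),$$
and \eqref{eq:ratio} follows.

To prove \eqref{eq:profile}, fix $j$, write $m=m_j$, and let $m\le n\le jm$. In
the rest of the proof $C$ is an absolute constant. By \eqref{eq:choice}, for
$t\ge\sqrt m$ we have
$$a(\sigma-\sigma_j,t)\le2\e_j^2,\qquad a(\sigma,t)\le3\eta_j.$$
Put $g_n=n\,\sigma_j*p_n/p_n$, so that $\|g_n\|_\infty\le\eta_j$. Splitting the
second series in Lemma \ref{lem:exp} at $l=\sqrt m$, we obtain
\begin{equation}\label{eq:remainder}
 \|h_n-g_n\|_\infty\le2\e_j^2+\sum_{2\le l\le\sqrt m}2^{2-l}(3e\eta_j)^2
 +\sum_{l>\sqrt m}2^{-l}\le C\eta_j^2.
\end{equation}
For $|h|\le\frac12$ we have $|\Phi(1+h)-h^2/2|\le|h|^3$. Consequently
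$$\big|D_n(\nu)-\tfrac12Q(\sigma_j,n)\big|
 =\Big|\int\big(\Phi(1+h_n)-\tfrac12g_n^2\big)p_n\,dx\Big|\le C\eta_j^3.$$
Put $A_j=\frac12c_0\e_j^2R_{j,m}^{1+\alpha}$. By \eqref{eq:invariance} and Lemma
\ref{lem:packet}(3) with $T=j$, the left-hand side of \eqref{eq:profile} is at
most
\begin{equation}\label{eq:error}
 C_j'\big(m^{3C_j}\e(m)+m^{-q_j-1}\big),
\end{equation}
where $C_j'$ does not depend on the sequence $(m_i)$. Our last requirement on
$m_j$ is that this be at most $m_j^{-q_j}$.
\end{proof}

It remains to choose the profiles. If we could take $\chi\equiv1$ in
\eqref{eq:L}, then $L_\psi$ would be constant. Small changes of this choice
produce any local behaviour that we wish.

\begin{lemma}\label{lem:jets}
For all $d_1,\dots,d_N\in\R$ there is a bounded family $(\psi_m)_{m\ge1}$ in
$\calD$ such that, as $m\to\infty$,
$$L_{\psi_m}(1+i/m)=1+d_im^{-N}+O(m^{-N-1}),\quad 1\le i\le N.$$
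\end{lemma}

\begin{proof}
For a bounded Borel function $w$ on $(0,\infty)$, let $Jw$ be the Taylor
polynomial of order $N$ at $z=0$ of
$$z\mapsto(1+z)\int_0^\infty e^{-(1+z)s}w(s)\,ds.$$
Then $J1=1$. The functions $s^ke^{-s}$, $0\le k\le N$, are linearly independent
on $(1,2)$, and $1+z$ is invertible modulo $z^{N+1}$. Hence there is a linear
map $V$ from the polynomials of degree at most $N$ to $C_c^\infty(1,2)$ such
that $JV$ is the identity. By dominated convergence we can choose
$\zeta\in C_c^\infty(0,\infty)$, with $0\le\zeta\le1$ and $\zeta=1$ on $[1,2]$,
such that $\|V(1-J(\zeta^2))\|_\infty\le\frac14$.

Let $P$ be the polynomial of degree less than $N$ with $P(i)=d_i$ for
$1\le i\le N$. The coefficients of $\Pi_m(z):=m^{-N}P(mz)$ are $O(1/m)$. Put
$$w_m=\zeta^2+V\big(1+\Pi_m-J(\zeta^2)\big).$$
Then $w_m=\zeta^2$ outside a fixed compact subset of $(1,2)$, and for large $m$
we have $w_m\ge\frac12$ on $[1,2]$. For these $m$ the functions
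$\chi_m=\sqrt{w_m}$ form a bounded family in $C_c^\infty(0,\infty)$. Let
$\psi_m$ correspond to $\chi_m$ as in \eqref{eq:L}, and put $\psi_m=0$ for the
remaining $m$. Since $Jw_m=1+\Pi_m$, Taylor's theorem gives
$L_{\psi_m}(1+z)=1+\Pi_m(z)+O(z^{N+1})$, uniformly for large $m$ and
$0\le z\le1$. Now take $z=i/m$.
\end{proof}

We can now prove our second main result.

\begin{theorem}\label{thm:stable}
Let $\mu$ be a non-extremal stable law on $\R$ of index $0<\alpha<2$, and let
$0<\delta\le\frac12$. There is a self-decomposable law $\nu$, symmetric if
$\mu$ is, which satisfies \eqref{eq:ratio} and for which the sequence
$D_n=D_n(\nu)$ has the following properties:
\begin{enumerate}
\item $D_n=O(n^{-q})$ for every $q$;
\item for every $N$ and every permutation $(d_1,\dots,d_N)$ of $(1,\dots,N)$,
 there are infinitely many $m$ such that $D_{m+1},\dots,D_{m+N}$ are distinct
 and in the same order as $d_1,\dots,d_N$;
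\item the set $\{n:\ D_{n+1}>D_n\}$ has upper density one;
\item $\limsup_{n\to\infty}D_{kn}/D_n=k$ for every $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:hump}, using the even indices for (2) and the
odd indices for (3) and (4). Assertion (1) follows from \eqref{eq:ratio}, as
$D_n\le\|h_n\|_\infty^2$.

Assign a finite permutation to each even $j$, in such a way that each one is
used infinitely often. If $j$ is assigned $(d_1,\dots,d_N)$, let
$(\psi_{j,m})_m$ be the family of Lemma \ref{lem:jets} and let $q_j=N+1$. If
$n_j$ is large enough, then \eqref{eq:profile} gives
$$\big|D_{m_j+i}/A_j-1-d_im_j^{-N}\big|<\tfrac12m_j^{-N},\quad 1\le i\le N.$$
This proves (2).

For odd $j$ let $q_j=2$, and let $\psi_{j,m}=\psi_j$ correspond to a non-zero
$\chi$ supported in $(0,j^{-2})$. By \eqref{eq:L}, the function $L_{\psi_j}$ and
its derivative are strictly positive on $[1,j]$, and
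$L_{\psi_j}(k)\ge ke^{-1/j}L_{\psi_j}(1)$ for $k\le j$. If $n_j$ is large
enough, then \eqref{eq:profile} gives
$$D_{n+1}>D_n>0\quad(m_j\le n<jm_j),\qquad
 D_{km_j}\ge ke^{-2/j}D_{m_j}\quad(k\le j).$$
The first statement proves (3). It also shows that $\nu\ne\mu$, and as both
laws are infinitely divisible we have $D_n>0$ for all $n$. The second
statement and \eqref{eq:subadd} prove (4).
\end{proof}

\begin{remark}
The proof of \eqref{eq:profile} uses $\Phi$ only through its expansion
$\Phi(1+h)=h^2/2+O(|h|^3)$. Hence (1)--(3) can equally be achieved for any
other divergence $\int F(d\nu^{*n}/d\mu^{*n})\,d\mu^{*n}$, where $F$ is smooth
near $1$, $F(1)=0$ and $F''(1)>0$. This covers the $\chi^2$ and Hellinger
distances, and the R\'enyi divergences of all finite positive orders.
\end{remark}

\begin{remark}
For extremal stable laws, and for the other laws in Theorem \ref{thm:ID}, we
have disproved monotonicity but not eventual monotonicity. The present section
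depends on the lower bound \eqref{eq:ptlower}, which requires both tails to be
heavy.
\end{remark}

\appendix
\section{Optimal normalisation of the sums}

In the Gaussian case the usual normalisation is the one that minimises the
relative entropy. One might therefore hope to recover monotonicity in the
stable case by using
$$D_n^*(\nu):=\inf_{\mu'}H(\nu^{*n}|\mu'),$$
where $\mu'$ runs over the images of $\mu$ under increasing affine maps.

\begin{proposition}
The law $\nu$ in Theorem \ref{thm:stable} can be chosen so that {\rm (1)--(3)}
hold for $D_n^*(\nu)$ as well.
\end{proposition}

\begin{proof}
Write $p=p_1$, and put $p^\theta(x)=e^{\theta_1}p(e^{\theta_1}x+\theta_2)$ for
$\theta\in\R^2$. A non-extremal stable density satisfies
$|p'(x)|\le Cp(x)/(1+|x|)$ (see \cite{BCG2, Zo}), so
$\|\log(p/p^\theta)\|_\infty\le C|\theta|$ for $|\theta|\le1$. There is also
$\beta>0$ with $\|p^\theta-p\|_1\ge\beta\min\{|\theta|,1\}$. Near $\theta=0$
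this follows from Fatou's lemma and the linear independence of $p'$ and
$(xp)'$, and elsewhere from the convergence of types theorem.

Let $f$ be a probability density with $H(f|p)\le\beta^2/8$. By Pinsker's
inequality, $\|f-p\|_1\le\beta/2$, and so
$H(f|p^\theta)\ge\beta^2/8\ge H(f|p)$ for $|\theta|\ge1$. For $|\theta|\le1$,
\begin{align*}
 H(f|p^\theta)&=H(f|p)+H(p|p^\theta)+\int(f-p)\log\frac p{p^\theta}\,dx\\
 &\ge H(f|p)+\tfrac12\beta^2|\theta|^2-C|\theta|\,\|f-p\|_1
 \ge H(f|p)-C\|f-p\|_1^2.
\end{align*}
We may assume that $\delta^2\le\beta^2/8$ in Proposition \ref{prop:hump}. Taking
for $f$ the density of the normalised sum, we then get
$$0\le D_n(\nu)-D_n^*(\nu)\le C\|h_np_n\|_1^2,\quad n\ge1,$$
where $C$ depends only on $\mu$.

In the notation of the proof of Proposition \ref{prop:hump}, let
$m_j\le n\le jm_j$. By \eqref{eq:remainder}, Lemma \ref{lem:packet}(1) and the
identity $\|\sigma^{(m)}\|_1=\|\sigma\|_1/m$,
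$$\|h_np_n\|_1\le n\|\sigma_j\|_1+C\eta_j^2\le C_j''\e_j,$$
where $C_j''$ does not depend on the sequence $(m_i)$. Since
$A_j\ge\frac12c_0\e_j^2m_j^{q_j+1}$, the difference
$(D_n(\nu)-D_n^*(\nu))/A_j$ is absorbed by enlarging the constant in
\eqref{eq:error}. So we can arrange that \eqref{eq:profile} holds for
$D_n^*(\nu)$ too, and (1)--(3) follow as before.
\end{proof}

\end{document}
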